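\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbox}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\em Proof:} }

\title{Signed Stein Couplings and the Existence of\\ Bounded Zero Bias Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bounded zero bias coupling yields Berry--Esseen, concentration and moderate
deviation bounds with no further computation, but such couplings have been known
only in special models. We determine when one exists. It exists if and only if
Stein's identity holds with a local second order remainder, and that remainder
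gives the size of the best coupling up to a factor of ten. This removes the
positivity condition from Goldstein's zero bias enhanced Stein couplings. We then
prove a converse to the Berry--Esseen bound: the members of a natural exponential
family satisfy it uniformly if and only if they have uniformly bounded zero bias
couplings. Bounded couplings follow for sums with a dependency graph, for
permutation statistics of any order, and for every bounded variable whose moment
generating function has a zero free strip, including all weighted lightbulb
processes.
\end{abstract}

\section{Introduction}
Let $W$ have mean zero and variance $\sigma^2\in(0,\infty)$. Stein's method
\cite{Stein} compares $W$ with the normal by measuring the failure of the identity
$\E[Wf(W)]=\sigma^2\E f'(W)$. Goldstein and Reinert \cite{GR} showed that the
identity becomes exact after a change of variable on the right. There is a unique
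law, the $W$-zero bias law, for which
\begin{equation}\label{zb}
\E[Wf(W)]=\sigma^2\E f'(W^*)\qquad\text{for all Lipschitz $f$,}
\end{equation}
and this law is absolutely continuous.

Say that the laws of $X$ and $Y$ are \emph{within $\rho$} if they can be coupled so
that $|X-Y|\le\rho$ almost surely. By the quantile coupling, this happens exactly
when each variable is stochastically dominated by the other plus $\rho$. Let
\[
\delta(W)=\min\{\rho\in[0,\infty]:\text{ the laws of $W$ and $W^*$ are within $\rho$}\},
\]
and set $\delta(Y)=\delta(Y-\E Y)$ for uncentered $Y$.

This one number controls the distribution of $W$ on all scales. Write $d$ and $d_K$
for the Wasserstein and Kolmogorov distances, and $Z$ for a standard normal variable
with density $\varphi$ and distribution function $\Phi$. If $\delta(W)\le\delta$,
then
\begin{gather}
d(W/\sigma,Z)\le 2\delta/\sigma,\qquad d_K(W/\sigma,Z)\le 2.03\,\delta/\sigma,\label{be}\\
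P(W\ge t)\le\exp\Big(-\frac{t^2}{2(\sigma^2+\delta t)}\Big),\qquad t\ge0,\label{bern}\\
\frac{P(W\ge\sigma x)}{1-\Phi(x)}=1+O\big((1+x^3)\delta/\sigma\big),\qquad
0\le x\le(\sigma/\delta)^{1/3}.\label{cramer}
\end{gather}
For \eqref{be} see \cite{CGS,G22}. Inequality \eqref{bern}, stated here for
variables with a finite moment generating function, is from \cite{GI}, and
\eqref{cramer} is from \cite{CFS}.

The difficulty has been to find the coupling. Constructions are known for
independent sums and simple random sampling \cite{GR}, Hoeffding's statistic
\cite{G05}, and a few other models. The Stein couplings of Chen and R\"ollin
\cite{CR} are much easier to find, but the bounds they give contain the variance of
a conditional expectation.

Goldstein \cite{G22} proposed a passage from one kind of coupling to the other. He
calls $(W'',W',G)$ a zbest coupling under a measure $Q$ if
$\E[Wf(W)]=\E_Q[G(f(W'')-f(W'))]$. Put $D=W''-W'$ and $V=UW''+(1-U)W'$, with $U$ an
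independent uniform variable on $[0,1]$. Then
\begin{equation}\label{zbest}
\E[Wf(W)]=\E_Q[GD\,f'(V)].
\end{equation}
If $GD\ge0$, then $V$ has the zero bias law once $Q$ is reweighted by $GD$, and it
remains to couple that law with $W$. If $GD$ takes both signs, as it generally does
under local dependence, the reweighting is not a probability measure, and the bounds
of \cite{G22} again contain a conditional expectation. This leaves open how far the
zero bias method extends.

We give two answers. Theorem \ref{main} shows that $\delta(W)$ is finite exactly when
Stein's identity holds up to an error that involves $f''$ only at bounded distance
from $W$. In particular, the sign of $GD$ does not matter. If the laws of $V$
reweighted by the positive and negative parts of $GD$ are within $\rho$ of the law of
$W$, then
\[
\delta(W)\le 10\rho\,\E_Q|GD|/\sigma^2 .
\]

Theorem \ref{converse} reverses the second inequality in \eqref{be}. If $W_\theta$
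denotes the exponential tilt of $W$, with standard deviation $s(\theta)$, then
\[
\sup_\theta\,\delta(W_\theta)\ \asymp\
\sup_\theta\ s(\theta)\,d_K\Big(\frac{W_\theta-\E W_\theta}{s(\theta)},Z\Big),
\]
with absolute constants. So a Berry--Esseen bound that holds throughout an
exponential family, however it was proved, always comes from a bounded zero bias
coupling. For instance, the bounds that Michelen and Sahasrabudhe \cite{MS} and
Eremenko and Fryntov \cite{EF} derive from zero free regions are of this kind.

The closest earlier work on the first result is that of Rinott \cite{Rinott} and
Rai\v c \cite{Raic}. They pass from Taylor remainders of the type we assume to
Kolmogorov and large deviation bounds, without producing a coupling. The proof of the
second result uses Cram\'er's classical change of measure. To our knowledge both
equivalences are new, as are the couplings in the examples. We do not claim the orders
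of the resulting Kolmogorov bounds as new. Our couplings are quantile couplings rather
than constructions on the underlying space, and we have not computed the constant in
Theorem \ref{converse}.

Section \ref{signed} proves the first result and applies it to three classes of
dependent sums. Section \ref{families} proves the second, and Section \ref{bulbs}
applies it to the lightbulb process.

\section{Signed zbest couplings}\label{signed}
Let $T(x)=P(W>x)$ and $T^*(x)=P(W^*>x)$. By \eqref{zb},
\begin{equation}\label{Tstar}
\sigma^2T^*(x)=\E[W(W-x)_+].
\end{equation}
For $A,\rho>0$, say that $W$ satisfies the \emph{local Stein inequality}
$\mathrm{LS}(A,\rho)$ if
\begin{equation}\label{LSf}
\big|\E[Wf(W)]-\sigma^2\E f'(W)\big|\le A\sigma^2\,\E\int_{-\rho}^{\rho}|f''(W+t)|\,dt
\end{equation}
whenever $f'$ is absolutely continuous and $f''$ is integrable. The left side equals
$\sigma^2|\int f''(T^*-T)\,dx|$, and the right side equals
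$A\sigma^2\int|f''(x)|P(|W-x|\le\rho)\,dx$. Hence \eqref{LSf} is equivalent to
\begin{equation}\label{LS}
|T^*(x)-T(x)|\le A\,P(|W-x|\le\rho)\qquad\text{for almost every $x$.}
\end{equation}

If two laws are within $\rho$, their tails at $x$ differ by at most the mass that
either law gives to $[x-\rho,x+\rho]$. So $\delta(W)\le\rho$ implies
$\mathrm{LS}(1,\rho)$. For general pairs of laws an inequality like \eqref{LS} gives
no bounded coupling. It does here because of the relation \eqref{zb} between the two
laws.

\begin{theorem}\label{main}
If $W$ satisfies $\mathrm{LS}(A,\rho)$, then
\[
\delta(W)\le(8A+2)\rho .
\]
Consequently, if $\Lambda$ is the infimum of $A\rho$ over all $A\ge1$ and $\rho>0$ for
which $\mathrm{LS}(A,\rho)$ holds, then $\Lambda\le\delta(W)\le10\Lambda$.
\end{theorem}

\pf Put $\lambda=(4A+1)\rho$. We show that
\begin{equation}\label{dom}
T(x)\le T^*(x-2\lambda)\qquad\text{for all }x.
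\end{equation}
This suffices, since $-W$ also satisfies $\mathrm{LS}(A,\rho)$ and $(-W)^*$ has the law
of $-W^*$.

Let $x_0=\rho+\sigma^2/(2\lambda)$, and first take $x\le x_0$. Put $c=x-\rho$ and
\[
g(w)=\min\{1,e^{(w-c)/\lambda}\}.
\]
The function $\log g$ is $1/\lambda$-Lipschitz, and $\sinh y\le y/(1-y)$ on $[0,1)$.
Therefore
\[
A\big(g(w+\rho)-g(w-\rho)\big)\le2A\sinh(\rho/\lambda)\,g(w)\le g(w)/2 .
\]
For $w>x$ the left side is zero and $g(w)=1$. Applying \eqref{LSf} with $f'=g$ gives
\begin{equation}\label{step1}
\E g(W^*)\ge\E\big[g(W)-A\big(g(W+\rho)-g(W-\rho)\big)\big]
\ge T(x)+\tfrac12\E[g(W);W\le x].
\end{equation}

We now use \eqref{zb} a second time, to replace $g$ by an indicator. Let
\[
\psi(w)=(w-c+\lambda)_+-\int_{-\infty}^wg(u)\,du .
\]
Then $\psi=0$ on $[c,\infty)$. For $w\le c$ and $s=(w-c)/\lambda$ we have
$\psi(w)=\lambda((1+s)_+-e^s)$, so that $-\lambda g(w)\le\psi(w)\le0$. As
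$c\lambda\le\sigma^2/2$, it follows that
$w\psi(w)\ge-\frac12\sigma^2g(w){\bf 1}(w\le c)$ for all $w$. By \eqref{zb},
\[
T^*(c-\lambda)-\E g(W^*)=\sigma^{-2}\E[W\psi(W)]\ge-\tfrac12\E[g(W);W\le c].
\]
Adding this to \eqref{step1} yields
\begin{equation}\label{step2}
T(x)\le T^*(x-\rho-\lambda)\qquad\text{for }x\le x_0 .
\end{equation}
Since $\rho\le\lambda$, this proves \eqref{dom} for these $x$.

If $x_0<x<\sigma$, then \eqref{step2} gives
$T(x)\le T(x_0)\le T^*(\sigma^2/(2\lambda)-\lambda)$. Now \eqref{dom} follows from
$x-\sigma^2/(2\lambda)\le\sigma-\sigma^2/(2\lambda)\le\lambda/2$.

Finally let $x>x_0$ and $x\ge\sigma$, and put $y=x-2\lambda$. By \eqref{Tstar} and
$\E W=0$,
\[
\sigma^2T^*(y)=\E\big[W\big((W-y)_+-(-y)_+\big)\big].
\]
The integrand is nonnegative. On $\{W>x\}$ it is at least
$x\min(2\lambda,x)\ge\sigma^2$. This proves \eqref{dom}. The last claim of the theorem
follows from the observation preceding it. \bbox

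\begin{remark}
The linear dependence on $A$ cannot be improved. A uniform variable on $[-1,1]$
satisfies $\mathrm{LS}(2/\rho,\rho)$ for every $\rho\le1$, while $\delta(W)>0$.
\end{remark}

The next corollary, with one term $R_1=GD$ and $V_1=V$, applies to any zbest coupling
through \eqref{zbest}.

\begin{corollary}\label{cor}
Let $(R_l,V_l)$ be finitely many pairs of random variables with $R_l$ integrable, such
that
\[
\E[Wf(W)]=\sum_l\E[R_lf'(V_l)]
\]
for all $f$ with a bounded continuous derivative. Suppose that the laws of $V_l$
reweighted by $(R_l)_+$ and by $(R_l)_-$, whenever these weights are not almost surely
zero, are within $\rho$ of the law of $W$. Then
\[
\delta(W)\le\frac{10\rho}{\sigma^2}\sum_l\E|R_l| .
\]
The condition on the reweighted laws holds if each $R_l$ is measurable with respect to
a $\sigma$-field given which the law of $V_l$ is almost surely within $\rho$ of that of
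$W$.
\end{corollary}

\pf By \eqref{zb}, the law of $W^*$ is a linear combination of the reweighted laws. The
coefficients sum to $1$, and their absolute values sum to
$A=\sigma^{-2}\sum_l\E|R_l|\ge1$. The tail at $x$ of each reweighted law differs from
$T(x)$ by at most $P(|W-x|\le\rho)$. So \eqref{LS} holds and Theorem \ref{main} applies.
For the last claim, a mixture of laws within $\rho$ of a given law is again within
$\rho$ of it. \bbox

We end this section with three examples. Each bound on $\delta$ may be inserted in
\eqref{be}--\eqref{cramer}. Throughout, $U$ is uniform on $[0,1]$ and independent of
everything else.

\begin{example}[Dependency graphs]
Let $W=\sum_iX_i$, where the $X_i$ are centered and $|X_i|\le B$. Suppose the $X_i$ are
indexed by the vertices of a finite graph, and that two disjoint subfamilies are
independent whenever no edge joins them. If the closed neighborhoods $N_i$ have size at
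most $q$, then
\begin{equation}\label{dep}
\delta(W)\le\frac{40\,qB}{\sigma^2}\sum_i\sum_{j\in N_i}\E|X_iX_j| .
\end{equation}
To see this, put $Y_i=\sum_{j\in N_i}X_j$ and expand as in \cite{BKR}:
\[
\E[Wf(W)]=\sum_i\E\big[X_i\big(f(W)-f(W-Y_i)\big)\big]
=\sum_i\sum_{j\in N_i}\E[X_iX_jf'(W-UY_i)].
\]
The sum of the variables outside $N_i\cup N_j$ is independent of $(X_i,X_j)$. It differs
from both $W$ and $W-UY_i$ by at most $2qB$. So Corollary \ref{cor} applies with
$\rho=4qB$. For Kolmogorov bounds in this setting see \cite{Rinott}, and \cite{Janisch}
for unbounded summands.
\end{example}

\begin{example}[Local functions of independent variables]
Let $\xi_1,\ldots,\xi_n$ be independent, and let $W$ be the centered version of
$\sum_\alpha g_\alpha((\xi_i)_{i\in S_\alpha})$. Assume that $|g_\alpha|\le B$, that
$|S_\alpha|\le r$, and that each index lies in at most $k$ of the sets $S_\alpha$. Then
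\begin{equation}\label{local}
\delta(W)\le29\,k^2r^{3/2}B .
\end{equation}
The bound involves neither $n$ nor $\sigma$, however much cancellation there is in the
variance.

Write $W=\sum_SW_S$ for the Hoeffding decomposition. Each nonzero term has $S$ nonempty
and contained in some $S_\alpha$. Put $G_i=\sum_{S\ni i}W_S/|S|$, so that
$\sum_iG_i=W$, and obtain $W^i$ from $W$ by replacing $\xi_i$ with an independent copy
$\xi_i'$. Since $G_i$ has mean zero given $(\xi_j)_{j\ne i}$,
\[
\E[Wf(W)]=\sum_i\E[R_if'(V_i)],\qquad R_i=G_i(W-W^i),\quad V_i=UW+(1-U)W^i .
\]
The weight $R_i$ depends only on $\xi_i'$ and on the at most $kr$ variables that share a
set $S_\alpha$ with $i$. Replacing these variables by fresh copies produces a variable
with the law of $W$. It is independent of the replaced variables and of $\xi'_i$, and
lies within $2k^2rB$ of $V_i$. By orthogonality, $\sum_i\E G_i^2\le\sigma^2$ and
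$\sum_i\E(W-W^i)^2\le2r\sigma^2$, so $\sum_i\E|R_i|\le\sqrt{2r}\,\sigma^2$. Corollary
\ref{cor} gives \eqref{local}.
\end{example}

\begin{example}[Permutation statistics of any order]
Let $\pi$ be a uniform permutation of $[n]=\{1,\ldots,n\}$. For a partial injection
$\alpha$ of $[n]$, let $I_\alpha(\pi)$ indicate that $\pi$ extends $\alpha$. Let
$Y(\pi)=\sum_\alpha c_\alpha I_\alpha(\pi)$, where $\alpha$ runs over partial injections
of size at most $k$. Put
\[
m=\sum_\alpha|c_\alpha|\,\E I_\alpha,\qquad
\Delta=\max_{\pi,i}\sum_{\alpha:\,i\in{\rm dom}\,\alpha}|c_\alpha|I_\alpha(\pi).
\]
If $Y$ has variance $\sigma^2>0$, then
\begin{equation}\label{perm}
\delta(Y)\le640\,k^2m\Delta^2/\sigma^2 .
\end{equation}

If $\pi$ and $\pi'$ differ in $r$ positions, then
$\sum_\beta|c_\beta||I_\beta(\pi)-I_\beta(\pi')|\le2r\Delta$. Form $\pi^\alpha$ from
$\pi$ by taking the pairs $(i,j)$ of $\alpha$ in a fixed order, each time moving the
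value $j$ to position $i$ by a transposition. Then $\pi^\alpha$ is uniform among the
extensions of $\alpha$. It differs from $\pi$ only on
$D_\alpha={\rm dom}\,\alpha\cup\pi^{-1}({\rm range}\,\alpha)$, where it is determined by
the restriction of $\pi$ to $D_\alpha$. With $W=Y(\pi)-\E Y$,
\[
\E[Wf(W)]=\sum_\alpha c_\alpha\E I_\alpha\;\E\big[f(Y(\pi^\alpha)-\E Y)-f(W)\big]
=\sum_{\alpha,\beta}\E[R_{\alpha\beta}f'(V_\alpha)],
\]
where
\[
R_{\alpha\beta}=c_\alpha c_\beta\,\E[I_\alpha]\big(I_\beta(\pi^\alpha)-I_\beta(\pi)\big),
\qquad V_\alpha=W+U\big(Y(\pi^\alpha)-Y(\pi)\big).
\]
Here $\sum_{\alpha,\beta}\E|R_{\alpha\beta}|\le4k\Delta m$ and $|V_\alpha-W|\le4k\Delta$.

The weight $R_{\alpha\beta}$ is determined by the restriction $\eta$ of $\pi$ to
$D_\alpha\cup{\rm dom}\,\beta$, which has size at most $3k$. Given $\eta$, the
permutation $\pi$ is uniform among the extensions of $\eta$. It can therefore be coupled
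with a uniform permutation so that the two differ in at most $6k$ positions. Corollary
\ref{cor} applies with $\rho=16k\Delta$ and gives \eqref{perm}.

For the number of occurrences of a fixed pattern of length $k\ge2$, we have $m=O(n^k)$
and $\Delta=O(n^{k-1})$, while $\sigma^2\asymp n^{2k-1}$ by \cite{JNZ}. Hence
$\delta(Y)/\sigma=O(n^{-1/2})$.
\end{example}

\section{Exponential families}\label{families}
Let $W$ be nondegenerate, with $K(\theta)=\log\E e^{\theta W}$ finite for all real
$\theta$. Define $P_\theta$ by $dP_\theta=e^{\theta W-K(\theta)}dP$, and let $W_\theta$
have the law of $W$ under $P_\theta$. Its mean is $m(\theta)=K'(\theta)$ and its variance
is $s(\theta)^2=K''(\theta)$. The function $m$ increases from the essential infimum of
$W$ to its essential supremum. The best Berry--Esseen constant of the family is
\[
\gamma(W)=\sup_{\theta\in\R}\ s(\theta)\,d_K\Big(\frac{W_\theta-m(\theta)}{s(\theta)},Z\Big).
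\]

\begin{theorem}\label{converse}
There is an absolute constant $C$ such that
\[
\gamma(W)/2.03\ \le\ \sup_{\theta\in\R}\delta(W_\theta)\ \le\ C\gamma(W).
\]
\end{theorem}

The first inequality is \eqref{be}. The second is trivial if $\gamma(W)$ is zero or
infinite, so by scaling we may assume $\gamma(W)\le1$. This assumption is preserved by
tilting, translation and reflection. It is therefore enough to show that $\delta(W)\le C$
when $\E W=0$. Below $\sigma=s(0)$, and all constants, including those implied by
$O(\cdot)$, are absolute.

We collect three consequences of $\gamma(W)\le1$. Let $N_\theta$ be normal with mean
$m(\theta)$ and variance $s(\theta)^2$. Integration by parts gives
\begin{equation}\label{bv}
|\E_\theta h(W)-\E h(N_\theta)|\le\|h\|_{\rm TV}/s(\theta)
\end{equation}
for every $h$ of finite total variation $\|h\|_{\rm TV}$. In particular, for every
interval $I$ of length one,
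\begin{equation}\label{upper}
P_\theta(W\in I)\le\min\{1,3/s(\theta)\}\le4/(1+s(\theta)).
\end{equation}
Also $P_\theta(|W-m(\theta)|\le40)\ge1/(2+2s(\theta))$. For $s(\theta)\le20$ this follows
from Chebyshev's inequality, and otherwise from \eqref{bv}, as $80\varphi(2)>4$. Undoing
the tilt,
\begin{equation}\label{lower}
P(|W-m(\theta)|\le40)\ge\frac{e^{K(\theta)-\theta m(\theta)-40\theta}}{2+2s(\theta)}
\qquad\text{for }\theta\ge0 .
\end{equation}

The assumption says nothing directly about moments. Our first task is to show that it
controls the third cumulant.

\begin{lemma}\label{third}
If $\gamma(W)\le1$, then $|K'''|\le C_0K''$ on $\R$, for an absolute constant $C_0$.
\end{lemma}

\pf By invariance it suffices to show that $|\E W^3|\le C_0\sigma^2$ when $\E W=0$.

\emph{Large variance.} Let $|t|\le1/\sigma$, and suppose that
$\sigma/2\le s\le2\sigma$ between $0$ and $t$. Then $|m(t)|\le4\sigma$ and
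$0\le K(t)\le2$. For an interval $I\subset[-1,1]$, apply \eqref{bv} at the parameters $0$
and $t$. This shows that $P_t(W/\sigma\in I)$ is within $O(1/\sigma)$ of the integral over
$I$ of each of
\[
f_1(u)=e^{t\sigma u-K(t)}\varphi(u),\qquad
f_2(u)=\frac{\sigma}{s(t)}\,\varphi\Big(\frac{\sigma u-m(t)}{s(t)}\Big).
\]
On $[-1,1]$ both functions are bounded below by a positive constant. Moreover
\[
\log\frac{f_2(u)}{f_1(u)}=\log\frac{\sigma}{s(t)}-\frac{(\sigma u-m(t))^2}{2s(t)^2}
+\frac{u^2}2-t\sigma u+K(t)
\]
is a polynomial of degree at most two. So $[-1,1]$ splits into at most three intervals on
which $f_2-f_1$ has constant sign, and
\[
\int_{-1}^1|\log(f_2/f_1)|\le C\int_{-1}^1|f_2-f_1|=O(1/\sigma).
\]
The coefficients of the polynomial are therefore $O(1/\sigma)$. Reading them in order of
decreasing degree gives
\begin{equation}\label{param}
s(t)=\sigma+O(1),\qquad m(t)=t\sigma^2+O(1),\qquad K(t)=t^2\sigma^2/2+O(1/\sigma).
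\end{equation}
By continuity of $s$, there is a constant $L\ge1$ with the following property. If
$\sigma\ge L$, then $\sigma/2\le s(t)\le2\sigma$ and \eqref{param} hold for all
$|t|\le1/\sigma$.

Let $\sigma\ge L$ and $t=1/\sigma$. By \eqref{param}, the law of $W_t$ is at Kolmogorov
distance $O(1/\sigma)$ from $\mathcal N(\sigma,\sigma^2)$, and
$e^{K(t)}=e^{1/2}+O(1/\sigma)$. The function $e^{-w/\sigma}{\bf 1}(w>u)$ has total
variation $2e^{-u/\sigma}$. Hence, for $u\ge0$,
\[
P(W>u)=e^{K(t)}\E_t[e^{-W/\sigma};W>u]=1-\Phi(u/\sigma)+O(e^{-u/\sigma}/\sigma).
\]
The same estimate holds for $P(W<-u)$. Integrating the difference against $3u^2$ gives
$\E W^3=O(\sigma^2)$.

\emph{Small variance.} Let $\sigma<L$. By reflection it suffices to show that
$\E W_+^3=O(\sigma^2)$, which is clear if $W\le121$ almost surely. Otherwise choose
$\theta_1>0$ with $m(\theta_1)=81$.

We claim that $s\le C_1:=\max(2L,400)$ on $[0,\theta_1]$. Suppose that $s(\theta)>C_1$ at
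a point of this interval. The first part, applied to $W_\theta$, gives
$s(t)\ge s(\theta)/2>L$ for $|t-\theta|\le1/s(\theta)$. This range of $t$ cannot contain
$0$. Integrating $m'=s^2$ over its left half gives $m(\theta)\ge s(\theta)/4>81$, a
contradiction.

It follows that $\theta_1\ge81/C_1^2$. By \eqref{lower},
\[
\sigma^2\ge P(|W-81|\le40)\ge\frac{e^{K(\theta_1)-121\theta_1}}{2+2C_1}.
\]
Markov's inequality now gives
$P(W>u)\le e^{K(\theta_1)-\theta_1u}\le C\sigma^2e^{-\theta_1(u-121)}$. Thus
\[
\E W_+^3\le121\sigma^2+\int_{121}^\infty3u^2P(W>u)\,du=O(\sigma^2).
\]
\bbox

\noindent{\em Proof of Theorem \ref{converse}:} After dividing $W$ by $\max(1,C_0)$, we
may assume both $\gamma(W)\le1$ and $|K'''|\le K''$. Then
\begin{equation}\label{harnack}
e^{-|\theta|}\le s(\theta)^2/\sigma^2\le e^{|\theta|},\qquad\text{and}\qquad
m(\theta)\le\sigma^2(e^\theta-1)\quad\text{for }\theta\ge0 .
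\end{equation}
We verify \eqref{LS} with $\rho=81$ and an absolute constant $A$. Theorem \ref{main} then
finishes the proof. By reflection we may take $x\ge0$. We may also take $x$ below the
essential supremum of $W$, since otherwise $T(x)=T^*(x)=0$. There are three cases.

\emph{Case 1: $\sigma\le14$ and $x\le42$.} Here
$P(|W-x|\le81)\ge P(|W|\le39)\ge1/2$, and $|T^*(x)-T(x)|\le1$.

\emph{Case 2: $\sigma\le14$ and $x>42$, or $\sigma>14$ and $x>m(1)$.} Put $y=x-41$, and
let $m(\theta)=y$. We first check that $y\ge1$ and $\theta\ge c_0:=\log(1+1/196)$. For
$\sigma\le14$ this follows from \eqref{harnack}. For $\sigma>14$, \eqref{harnack} gives
\[
m(1)-m(1/2)\ge\sigma^2(e^{-1/2}-e^{-1})>41,\qquad m(1/2)\ge\sigma^2(1-e^{-1/2})>1,
\]
so that $y>m(1/2)>1$ and $\theta>1/2$.

Since $1\le x\le42y\le42\sigma^2e^\theta$, we have
\[
1+(x+u)u/\sigma^2\le42e^\theta(1+u)^2\qquad\text{for }u>0 .
\]
Use \eqref{Tstar}, change measure to $P_\theta$, and apply \eqref{upper} on the intervals
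$(x+j,x+j+1]$. This gives
\begin{align*}
T(x)+T^*(x)
&=e^{K(\theta)-\theta x}\,\E_\theta\big[e^{-\theta(W-x)}\big(1+W(W-x)/\sigma^2\big);W>x\big]\\
&\le\frac{168\,e^{K(\theta)-\theta y-40\theta}}{1+s(\theta)}\sum_{j\ge0}(j+2)^2e^{-c_0j}.
\end{align*}
By \eqref{lower}, the right side is at most $CP(|W-y|\le40)\le CP(|W-x|\le81)$.

\emph{Case 3: $\sigma>14$ and $0\le x\le m(1)$.} Now the two tails must cancel. Choose
$\theta\in[0,1]$ with $m(\theta)=x$, and put
\[
\tau=\theta+1/\sigma\in[1/\sigma,2],\qquad v=s(\tau)^2,\qquad\mu=m(\tau)-\tau v .
\]
From \eqref{harnack},
\begin{equation}\label{sizes}
v\asymp\sigma^2,\qquad v/\sigma^2=1+O(\tau),\qquad\mu=O(\tau^2\sigma^2),\qquad
x=O(\tau\sigma^2).
\end{equation}
Let $J=e^{K(\theta)-\theta x}$. Taylor's formula at $\theta$ gives
$e^{K(\tau)-\tau x}\le CJ$. Changing measure to $P_\tau$ in \eqref{Tstar}, we obtain
\[
|T^*(x)-T(x)|\le CJ\,|\E_\tau h(W-x)|,\qquad
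h(u)=e^{-\tau u}\Big(\frac{(x+u)u}{\sigma^2}-1\Big){\bf 1}(u>0).
\]

We compare $h$ with a function whose Gaussian expectation vanishes. Put
$F(u)=ue^{-\tau u}{\bf 1}(u>0)$ and
\[
h_0(u)=\frac{x+u-m(\tau)}vF(u)-F'(u)
=e^{-\tau u}\Big(\frac{(x+u-\mu)u}v-1\Big){\bf 1}(u>0).
\]
Stein's identity gives $\E h_0(N_\tau-x)=0$. By \eqref{sizes} and $\tau\sigma\ge1$, on
$u>0$ the function $h_0$ is $e^{-\tau u}$ times a quadratic polynomial in $\tau u$ with
bounded coefficients. So $\|h_0\|_{\rm TV}\le C$, and \eqref{bv} gives
$\E_\tau h_0(W-x)=O(1/\sigma)$.

For $u>0$, \eqref{sizes} also gives
\[
|h(u)-h_0(u)|\le C\tau e^{-\tau u}(\tau u+\tau^2u^2)\le C\tau e^{-\tau u/2}.
\]
By \eqref{upper}, it follows that
\[
\E_\tau|h-h_0|(W-x)\le C\tau\sigma^{-1}\sum_{j\ge0}e^{-\tau j/2}=O(1/\sigma).
\]
Hence $|T^*(x)-T(x)|\le CJ/\sigma$. By \eqref{lower}, this is at most
$CP(|W-x|\le40)$. \bbox

Any Berry--Esseen theorem for a class of laws closed under tilting can now be used to
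produce couplings. We use Theorem 2 of \cite{EF}, which extends the result of \cite{MS}
for integer valued variables. For bounded variables it states that if $X$ has variance
$\sigma^2>0$ and $\E e^{zX}\ne0$ for $|{\rm Im}\,z|<b$, then
$d_K((X-\E X)/\sigma,Z)\le C/(b\sigma)$, with $C$ absolute.

\begin{corollary}\label{strip}
If $W$ is bounded and nondegenerate, and $\E e^{zW}\ne0$ for $|{\rm Im}\,z|<b$, then
$\delta(W_\theta)\le C/b$ for all $\theta\in\R$.
\end{corollary}

\pf Tilting translates the zeros horizontally, so $\gamma(W)\le C/b$. Apply Theorem
\ref{converse}. \bbox

\begin{example}
A vector $(X_1,\ldots,X_n)$ of indicators is strongly Rayleigh \cite{BBL} if
$\E\prod_iz_i^{X_i}\ne0$ whenever all $z_i$ lie in the open upper half plane. Determinantal
measures with Hermitian kernel and random spanning trees are examples. For
$a_i\in(0,1]$, substituting $z_i=e^{a_iz}$ shows that $\sum_ia_iX_i$ has a zero free strip
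with $b=\pi$. Every nondegenerate sum of this form therefore has $\delta\le C$.

For a ferromagnetic Ising model on a finite graph in zero field, the zeros of the moment
generating function of the magnetization are imaginary \cite{LY}. If the nearest one has
modulus $b$, then the magnetization has $\delta\le C/b$, and the same holds in every uniform
external field.
\end{example}

\section{The Weighted Lightbulb Process}\label{bulbs}
In the lightbulb process \cite{RRZ}, $n$ bulbs start off. At stage $r$ a uniformly chosen
set of $s_r$ bulbs is toggled, independently of the other stages. Let $X_i$ indicate that
bulb $i$ is on at the end. The papers \cite{GZ,G22} study $\sum_iX_i$, chiefly with $n$
stages and $s_r=r$. Their couplings exchange two toggles at a middle stage, and they use the
symmetry between bulbs. Corollary \ref{strip} needs neither feature.

\begin{theorem}
Take any finite number of stages and any sizes $s_r\in\{0,\ldots,n\}$. Let
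$Y=\sum_ia_iX_i$ with real weights $|a_i|\le1$, and suppose ${\rm Var}(Y)>0$. Then
$\delta(Y)\le C$ for an absolute constant $C$. In particular, \eqref{be}--\eqref{cramer}
hold for $Y-\E Y$ with $\delta=C$.
\end{theorem}

\pf Let $p({\bf z})=\E\prod_iz_i^{X_i}$. We show that $p\ne0$ when all ${\rm Re}\,z_i>0$.
Then $\E e^{zY}\ne0$ for $|{\rm Im}\,z|<\pi/2$, and Corollary \ref{strip} applies.

After a single stage of size $s$, the polynomial $p$ is a normalized elementary symmetric
polynomial. By the Grace--Walsh--Szeg\H o theorem, $p({\bf z})=\zeta^s$ for some $\zeta$
with ${\rm Re}\,\zeta>0$, which is not zero.

For several stages, put $\varepsilon_i=(-1)^{X_i}$ and
\[
q({\bf w})=\E\prod_i(1+\varepsilon_iw_i)
=\prod_i(1+w_i)\cdot p\Big(\frac{1-w_1}{1+w_1},\ldots,\frac{1-w_n}{1+w_n}\Big).
\]
The required property of $p$ says that $q$ has no zero in the open unit polydisc. Combining
two independent groups of stages multiplies their signs $\varepsilon_i$. It therefore
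multiplies the corresponding polynomials $q_1$ and $q_2$ coefficient by coefficient.

This product preserves the absence of zeros, by Asano's contraction argument \cite{Asano}.
Indeed, suppose $a+bw+cw'+dww'$ has no zero with $|w|,|w'|<1$. Setting $w=w'$ shows that
$a\ne0$ and $|d|\le|a|$, so $a+dw$ has no zero with $|w|<1$. Applying this to
$q_1({\bf w})q_2({\bf w}')$, one pair $(w_i,w_i')$ at a time, produces the coefficientwise
product. Induction on the number of stages completes the proof. \bbox

\end{document}
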